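# Decay for one-dimensional dissipative balance laws without low-frequency smallness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional balance laws with a dissipative entropy and the Shizuta–Kawashima condition, for data small in $B^{3/2}_{2,1}$. Under a condition weaker than strict hyperbolicity of the equilibrium system, we prove the decay rates of the heat equation for data of arbitrary size in $L^1$, or in $\dot B^{-s}_{2,\infty}$ with $0<s\le 3/2$, $s\ne1/2$. The range $s<1/2$ is supercritical. The proof compares the solution, globally in time, with decoupled Burgers equations. We also show that neither the structural condition nor the exception at $s=1/2$ can be removed.

## 1. Introduction

Consider
$$z_t+F(z)_x=G(z),\qquad z(0)=z_0=(u_0,v_0),\qquad z=(u,v)\in\mathbb R^m\times\mathbb R^{m'},\quad x\in\mathbb R. \tag{1.1}$$
Superscripts I and II denote the two blocks. The maps $F,G$ are smooth, $G^{\rm I}=0$, and $F(0)=G(0)=0$. We always make the standard assumptions of [KY1, SK].

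* **(E)** There is a smooth $\eta$ with $D^2\eta>0$ and $D^2\eta\,DF$ symmetric. One has $G(z)=0$ if and only if $\eta_v(z)=0$. At such points $DG\,(D^2\eta)^{-1}$ is symmetric and nonpositive, with kernel $\mathbb R^m\times\{0\}$.
* **(SK)** No eigenvector of $DF(0)$ lies in $\ker DG(0)$.

Write $\|\cdot\|$ for the $L^2$ norm, $[z]_0=\|z\|$, and $[z]_\ell=\|z\|_{\dot B^\ell_{2,1}}$ for $\ell>0$. Put
$$\varepsilon=\|z_0\|_{B^{3/2}_{2,1}},\qquad E_s=\varepsilon+\|z_0\|_{\dot B^{-s}_{2,\infty}}.$$
By [XK1], for small $\varepsilon$ there is a unique global solution $z\in C([0,\infty);B^{3/2}_{2,1})\cap C^1([0,\infty);B^{1/2}_{2,1})$, and
$$\varepsilon_t:=\|z(t)\|_{B^{3/2}_{2,1}}\le C\varepsilon\qquad(t\ge0).$$
We ask when this solution decays like a solution of the heat equation:
$$[z(t)]_\ell\le CE_s(1+t)^{-(s+\ell)/2}. \tag{D}$$

### Previous results

* Bianchini–Hanouzet–Natalini [BHN] and Kawashima–Yong [KY2] obtained the rates for $s=1/2$ with smoother data that are small in $L^1$.
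* Xu–Kawashima [XK, Theorem 1.1] state (D) for $1/4<s\le1/2$, $0\le\ell\le1/2$ and small $E_s$.
* Crin-Barat–Danchin [CD] removed the smallness in $\dot B^{-s}_{2,\infty}$, for $-1/2<s\le1/2$, for $2\times2$ systems modelled on the damped Euler equations. Their data need not lie in $L^2$. For damped Euler, the equilibrium flux $f$ defined below vanishes.
* Shou–Xu–Zhang [SXZ] characterized decay for general systems on $\mathbb R^d$ by data of arbitrary size in $\dot B^{\sigma_1}_{p,\infty}$, with $-d/p\le\sigma_1<d/p-1$ and $p\ge2$. This range is empty for $d=1$.
* Li–Liu [LL] obtained optimal decay for large integrable perturbations of contact waves in a related model, the one-dimensional compressible Navier–Stokes equations.

The obstacle in one dimension is scaling. The Burgers scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ multiplies the $\dot B^{-s}_{2,\infty}$ norm by $\lambda^{1/2-s}$. So the quadratic flux is not a perturbation for large $L^1$ data, nor even for small data when $s<1/2$.

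### New results

Near $0$ the equilibria form a graph $v=v_*(u)$. The *equilibrium flux* is $f(u)=F^{\rm I}(u,v_*(u))$. Let $\lambda_i$ be the distinct eigenvalues of $\Lambda=Df(0)$, with spectral projections $\Pi_i$, and put $Q_i(y)=\Pi_iD^2f(0)(\Pi_iy,\Pi_iy)$. Our structural condition is:

* **(H)** $Q_i=0$ whenever $\lambda_i$ is a multiple eigenvalue.

It holds if $m=1$. More generally, it holds if $u_t+f(u)_x=0$ is strictly hyperbolic at $0$, and in particular for damped Euler and for thermoelasticity with second sound.

**Theorem 1.** *Assume (H) and fix $\ell_0\in(1/2,1)$. There is $\varepsilon_0>0$, depending only on the system and $\ell_0$, such that the following hold for $\varepsilon\le\varepsilon_0$.*

*(a) With no further assumption, $[z(t)]_\ell\le C\varepsilon(1+t)^{-\ell/2}$ and $t^{\ell/2}[z(t)]_\ell\to0$, for $0\le\ell\le\ell_0$.*

*(b) If $0<s<1/2$ and $E_s<\infty$, then (D) holds for $0\le\ell\le\ell_0$, with $C$ independent of the data.*

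*(c) If $1/2<s\le3/2$ and $E_s\le K<\infty$, then (D) holds for $0\le\ell\le3/2$, with $C=C(K)$. The same is true for $s=1/2$ if, in addition, $\sup_x|\int_0^xu_0|\le K$ or all $Q_i$ vanish.*

In particular, data of any size in $L^p$, $1\le p\le2$, give the rates in (D) with $s=1/p-1/2$.

**Theorem 2.** *Without (H), if $1/2\le s\le3/2$ and $E_s$ is small, then (D) holds for $0\le\ell\le3/2$.*

**Theorem 3.** *(a) There is a system satisfying (E) and (SK) with the following property. For each $0<s<1/2$ there are data with $E_s$ arbitrarily small and $\limsup_{t\to\infty}t^{s/2}\|z(t)\|=\infty$.*

*(b) For every system satisfying (H) with some $Q_i\ne0$, there are data with $\varepsilon$ arbitrarily small, $E_{1/2}<\infty$, and $\limsup_{t\to\infty}t^{1/4}(\log t)^{-3/4}\|z(t)\|>0$.*

Theorem 3(a) shows that [XK, Theorem 1.1] is false as stated for $1/4<s<1/2$. The gap is in the estimate of $\mathcal I_{21}$ in [XK, §4]. It uses the rate $(1+\tau)^{-1}$ for $[z]_{1/2}^2$, whereas the bootstrap supplies only $(1+\tau)^{-s-1/2}$.

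Theorem 2 extends the valid case $s=1/2$ of that statement. Theorem 1 proves the whole statement under (H), enlarges the ranges of $s$ and $\ell$, and removes the low-frequency smallness. We make no claim about $\ell\ge1$ when $s<1/2$.

**Conventions.** The $P_N$ are homogeneous Littlewood–Paley projections, $N$ is dyadic, and $g_N=P_Ng$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\delta_hg=g(\cdot+h)-g$. We use the standard Bernstein, interpolation and composition estimates of [BCD]. Differential inequalities are meant in integrated form. The number $\varepsilon>0$ is always small.

## 2. Energy estimates and proof of Theorem 2

This section does not use (H).

Subtract an affine function from $\eta$ and make a block lower triangular linear change of variables, so that $\eta=|z|^2/2+O(|z|^3)$. Then $Dv_*(0)=0$ and
$$DF(0)=A_0=\begin{pmatrix}\Lambda&B\\B^T&A_{22}\end{pmatrix}=A_0^T,\qquad DG(0)=-\operatorname{diag}(0,L_0),\quad L_0=L_0^T>0.$$
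Set
$$w=v-v_*(u),\quad Z=(u,w),\quad\Gamma=(Z_x,w),\quad\mathcal D=\|\Gamma\|,\quad X=[\Gamma]_{1/2}.$$
By composition estimates, $[Z]_\ell\approx[z]_\ell$ for $0\le\ell\le3/2$, and $\mathcal D+X\lesssim\varepsilon$. The system becomes
$$Z_t+A(Z)Z_x+(0,L(Z)w)=0,\qquad A(0)=A_0,\quad L(0)=L_0. \tag{2.1}$$

The matrix $S(Z)=(\partial_Zz)^TD^2\eta\,\partial_Zz$ symmetrizes $A(Z)$. Differentiating $\eta_v(u,v_*(u))=0$ shows that the off-diagonal blocks of $S$ are $O(|w|)$. By [SK], there is a skew matrix $\mathsf K$ with $\mathsf KA_0y\cdot y\ge c|y|^2-C|y^{\rm II}|^2$.

Hence a solution of $\varphi_t+A(Z)\varphi_x+(0,L(Z)\varphi^{\rm II})=\mathcal R$ satisfies
$$\frac d{dt}\int S\varphi\cdot\varphi+c\|\varphi^{\rm II}\|^2\le\int\Xi\varphi\cdot\varphi+C\|\mathcal R\|\|\varphi\|, \tag{2.2}$$
$$\frac d{dt}\int\mathsf K\varphi\cdot\varphi_x+c\|\varphi_x\|^2\lesssim\|\varphi^{\rm II}\|_{H^1}^2+\|\mathcal R\|\|\varphi_x\|. \tag{2.3}$$
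Here $\Xi$ consists of $S_t+(SA)_x$ and the off-diagonal damping term, so $|\Xi|\lesssim|\Gamma|$.

The entropy identity gives $\frac d{dt}\int\eta+c\|w\|^2\le0$. Add (2.2) for $\varphi=Z_x$, where $|\mathcal R|\lesssim\varepsilon|\Gamma|$; this step is justified by Friedrichs mollification. Add also a small multiple of (2.3) for $\varphi=Z$. We obtain a functional with
$$\mathcal E\approx\|z\|_{H^1}^2,\qquad\mathcal E'+c\mathcal D^2\le0,\qquad\int_T^\infty\mathcal D^2\lesssim\varepsilon_T^2. \tag{2.4}$$

### Dyadic estimates

We use dyadic Lyapunov functionals, as in [CD]. Take $\varphi=Z_N$, for which $\mathcal R_N=[A(Z),P_N]Z_x+(0,[L(Z),P_N]w)$. Add to (2.2) a small multiple of $(1+N^2)^{-1}$ times (2.3). This gives $\mathcal L_N\approx\|Z_N\|$ with
$$\mathcal L_N'+c\min(1,N^2)\mathcal L_N\lesssim\varrho_N,\qquad\|w_N\|'+c\|w_N\|\lesssim N\|Z_N\|+\varrho_N, \tag{2.5}$$
where $\varrho_N=\|\mathcal R_N\|+\|P_{\le16N}\Xi\|_\infty\|Z_N\|$. The second inequality comes directly from the equation for $w_N$. We claim that
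$$\sum_NN^{1/2}\varrho_N\lesssim\mathcal D^2,\qquad\sum_NN^{3/2}\varrho_N\lesssim X[Z]_{3/2}. \tag{2.6}$$

Indeed, $\|[b_{N_1},P_N]g_{N_2}\|\lesssim\omega\|b_{N_1}\|\|g_{N_2}\|$, where
$$\omega=\begin{cases}N_1^{1/2}\min(1,N_1/N)&\text{if }N_2\sim N,\\ N_2^{1/2}&\text{if }N_2\ll N\sim N_1,\\ N^{1/2}&\text{if }N\ll N_1\sim N_2,\end{cases}$$
and $\omega=0$ otherwise. Thus
$$\sum_NN^{1/2}\omega\lesssim N_1\min(N_1/N_2,N_2/N_1)^{1/2},\qquad\sum_NN^{3/2}\omega\lesssim N_1^{3/2}N_2^{1/2}.$$
Schur's test and direct summation give the two bounds for $\mathcal R_N$. For the term with $\Xi$, the first bound follows from $\|P_{\le16N}\Xi\|_\infty\lesssim\sum_{N_1\le16N}N_1^{1/2}\|\Xi_{N_1}\|$ and Schur's test. The second follows from $\|\Xi\|_\infty\lesssim X$. This proves (2.6).

For $0<\kappa\le1$ put $H_\kappa=\sum_{N>\kappa}N^{3/2}\mathcal L_N\lesssim\varepsilon$. Since $[Z]_{3/2}\lesssim X\lesssim\mathcal D+H_1$, we deduce
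$$H_\kappa'+c\kappa^2H_\kappa\lesssim\mathcal D^2\qquad(\varepsilon\ll\kappa^2), \tag{2.7}$$
$$N\int_T^\infty\|\Gamma_N\|\,dt\lesssim\|Z_N(T)\|+\int_T^\infty\varrho_N\,dt\qquad(N\le1). \tag{2.8}$$

Let $\Theta=\sum_{N\le1}N^{3/2}\|\Gamma_N\|+H_1$. For $0<\rho\le1$ we have $X\lesssim\rho^{1/2}\mathcal D+\rho^{-1}\Theta$. Optimizing in $\rho$ gives $X^{3/2}\lesssim\mathcal D^2+\Theta$. So (2.4) and (2.6)–(2.8) yield
$$\int_0^\infty(\Theta+X^{3/2})\,dt\lesssim\varepsilon. \tag{2.9}$$

**Lemma 4.** *If $\mathcal E(t)\to0$, then $\varepsilon_t\to0$. If $\mathcal E(t)\le K^2(1+t)^{-s}$ for all $t$, with $K\ge\varepsilon$, then $\varepsilon_t\lesssim K(1+t)^{-s/2}$. If moreover $s\ge1/2$, then*
$$[z(t)]_\ell\le Ce^{CK^2}K(1+t)^{-(s+\ell)/2}\qquad(0\le\ell\le3/2).$$

*Proof.* The first two claims follow from (2.7), since $\varepsilon_t\lesssim\mathcal E^{1/2}+H_1$ and $\mathcal D^2\lesssim\varepsilon\mathcal E^{1/2}$.

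Let $T\ge1$. Use (2.4) for $N\le T^{-1/2}$, then (2.6) and (2.8) for $T^{-1/2}<N\le1$, and (2.7) for $N>1$. This gives
$$\int_T^{2T}X\,dt\lesssim T^{1/4}\varepsilon_T+T^{1/2}\varepsilon_T^2.$$
If $s\ge1/2$, then $T^{1/4}\varepsilon_T\lesssim K$. By (2.5)–(2.6), $X_1=\sum N^{3/2}\mathcal L_N\approx[Z]_{3/2}$ satisfies $X_1'\lesssim XX_1$. Therefore
$$X_1(2T)\le e^{C\int_T^{2T}X}\,\frac1T\int_T^{2T}X_1\,dt\le Ce^{CK^2}T^{-3/4}\varepsilon_T.$$
Interpolate with the $L^2$ bound. ∎

**Lemma 5.** *Let $\mathsf m_\sigma(T)=\sup_{t\le T}(1+t)^\sigma\mathcal E(t)$. If $\sigma\ge1/2$, $\sigma\ne1$ and $0<\sigma'\le\min(s,\,2\sigma-1/2,\,3/2)$, then $\mathsf m_{\sigma'}\lesssim E_s^2+\mathsf m_\sigma^2$.*

*Proof.* We use Schonbek's Fourier splitting [S]. The semigroup $\exp(-t(i\xi A_0-DG(0)))$ and its adjoint are contractions. An adjoint solution $y$ satisfies $y^{\rm II}_t+L_0y^{\rm II}=O(|\xi||y|)$. By duality, the semigroup has norm $O(|\xi|+e^{-ct})$ on $\{0\}\times\mathbb R^{m'}$. Duhamel's formula for (1.1) gives
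$$|\hat z(t,\xi)|\le|\hat z_0(\xi)|+C\int_0^t(|\xi|+e^{-c(t-\tau)})\mathcal E(\tau)\,d\tau.$$
By (2.4), $\mathcal E'+c_0\rho^2\mathcal E\lesssim\rho^2\int_{|\xi|\le\rho}|\hat z|^2$ for $\rho\le1$. Choose $c_0\rho^2=2/(t+t_0)$ with $t_0=2/c_0$. Then
$$\big((t+t_0)^2\mathcal E\big)'\lesssim E_s^2(1+t)^{1-s}+\mathsf m_\sigma^2(1+t)^{1-\min(2\sigma-1/2,\,3/2)}.$$
Integrate in time. ∎

**Proof of Theorem 2.** Take $\sigma'=s$ in Lemma 5. Take $\sigma=s$ if $s\ne1$, and $\sigma=3/4$ if $s=1$. In both cases $\mathsf m_s\lesssim E_s^2+\mathsf m_s^2$. For small $E_s$, continuity in $T$ gives $\mathsf m_s\lesssim E_s^2$. Apply Lemma 4. ∎

## 3. A parabolic reduction and a weight

We assume (H) in §§3–6.

### Reduction to a viscous system

Put $M=BL_0^{-1}B^T$, $M_i=\Pi_iM\Pi_i$ and $\bar M=\sum M_i$. Each $M_i$ is positive definite on the range of $\Pi_i$. Indeed, if $y\neq0$ lies in this range and $B^Ty=0$, then $(y,0)$ violates (SK).

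Let $\gamma(t,x)=\|\Gamma(t)\|_{L^2(x-1,x+1)}$. Then $\|\gamma\|\lesssim\mathcal D$ and $\|\gamma\|_\infty\lesssim\min(\mathcal D,X)$. Fix $\chi\in C_c^\infty(-1,1)$ with integral $1$, and define
$$\tilde u=u+Ju_x-BL_0^{-1}w_x,\qquad J=\sum_{i\ne j}\frac{\Pi_iM\Pi_j}{\lambda_j-\lambda_i},\qquad a=\chi*\tilde u.$$
The correction by $w_x$ is the one used in [SXZ]. The correction by $u_x$ diagonalizes the diffusion.

**Lemma 6.** *For $|x'-x|\le1$ we have $|Z(x')-(a(x),0)|\lesssim\gamma(x)$. Moreover,*
$$a_t+\partial_x\big(f(a)-\bar Ma_x-k_x-r\big)=0, \tag{3.1}$$
*where $k$ is a constant matrix times $\chi*\Gamma$, and $|r|\lesssim(|a|+\gamma)\gamma$.*

*Proof.* The first claim is the Sobolev–Poincaré inequality on $(x-1,x+1)$.

Write $\simeq$ for equality modulo $O(|Z||\Gamma|)$ and constant matrices times $\Gamma_x$. By (2.1) and the definition of $f$,
$$F^{\rm I}(z)\simeq f(u)+Bw,\qquad w\simeq-L_0^{-1}(w_t+B^Tu_x),\qquad u_t\simeq-\Lambda u_x.$$
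Also $M+\Lambda J-J\Lambda=\bar M$. So the flux of $\tilde u$ is
$$F^{\rm I}-Ju_t+BL_0^{-1}w_t\simeq f(u)-Mu_x+J\Lambda u_x\simeq\Lambda\tilde u+(f(u)-\Lambda u)-\bar M\tilde u_x.$$
Convolve with $\chi$. By the first claim, both $\chi*O(|Z||\Gamma|)$ and $\chi*(f(u)-\Lambda u)-(f(a)-\Lambda a)$ are $O((|a|+\gamma)\gamma)$. ∎

The function $a$ is $C^1$ in time with values in every Sobolev space, and
$$\|a\|\lesssim\varepsilon,\qquad|a_x|+|k|+|k_x|\lesssim\gamma,\qquad\|a\|_\infty^2\lesssim\varepsilon\mathcal D,\qquad\|k_x\|_\infty\lesssim\Theta. \tag{3.2}$$
We have $\|k\|+\|Z-(a,0)\|\lesssim\mathcal D$. Splitting at frequency $\kappa$ therefore gives
$$\|k_x\|+\|Z_x-(a_x,0)\|\le C\kappa\mathcal D+C_\kappa H_\kappa. \tag{3.3}$$

Write $a_i=\Pi_ia$, and similarly for other vectors. Set
$$a_i^\perp=a-a_i,\qquad p_i=(|a_i^\perp|^2+\mathcal D^2)^{1/2},\qquad\mathsf T_i=\partial_t+\lambda_i\partial_x.$$
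By (H),
$$f_i(a)=\lambda_ia_i+\tfrac{c_i}2a_i^2+\mathcal N_i(a).$$
Here $c_i=0$ if $Q_i=0$. Otherwise $a_i$ is a scalar, and we choose its sign so that $c_i>0$. The term $\mathcal N_i$ is a sum of terms of three types:

1. bilinear terms in $(a_j,a_l)$ with $j\ne l$;
2. quadratic terms in $a_j$ with $j\ne i$;
3. a smooth remainder vanishing to third order.

In particular, (3.2) gives $|\mathcal N_i|+|r|\lesssim p_i(|a|+\gamma)$.

### The weight

The next lemma combines interaction potentials of Glimm–Bony type [B] with Alinhac's ghost weight [A]. Related interaction functionals, and scalar comparison for primitives, are used in [LL].

**Lemma 7.** *There are functions $\Phi_i(t,x)$ with*
$$|\Phi_i|\lesssim\varepsilon^2,\qquad\mathsf T_i\Phi_i\le-p_i^2,\qquad|\partial_x\Phi_i|\lesssim|a_i^\perp|^2,\qquad|\partial_x^2\Phi_i|\lesssim|a_i^\perp|\mathcal D.$$

*Proof.* Let $I^2=\sum_i\int|a_i|^2|a_i^\perp|^2dx$. Multiply the $i$-th component of (3.1) by $2a_i$. The Burgers term gives $\partial_x(\frac23c_ia_i^3)$. Terms of type 2 give $O(|a_i||a_i^\perp||a_x|)$. Apart from $\mathsf T_i|a_i|^2$, every other term has the form
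$$2a_i\cdot g_x=\partial_x(2a_i\cdot g)-2\partial_xa_i\cdot g,\qquad|g|\lesssim\mathcal D,\quad\|g\|\lesssim\mathcal D+I.$$
Thus
$$\mathsf T_i|a_i|^2+\partial_x\mathsf j_i=\sigma_i,\qquad|\mathsf j_i|\lesssim|a_i|\mathcal D,\qquad\|\sigma_i\|_1\lesssim\mathcal D^2+\mathcal DI.$$
Put $\Psi_i=\sum_{j\ne i}(\lambda_j-\lambda_i)^{-1}\int_{-\infty}^x|a_j|^2$. Then $|\Psi_i|\lesssim\varepsilon^2$ and
$$\mathsf T_i\Psi_i\le-\tfrac12|a_i^\perp|^2+C(\mathcal D^2+\mathcal DI).$$
Consequently
$$\frac d{dt}\sum_i\int\Psi_i|a_i|^2=\sum_i\int\big(|a_i|^2\mathsf T_i\Psi_i+\mathsf j_i\partial_x\Psi_i+\Psi_i\sigma_i\big)\le-\tfrac12I^2+C\varepsilon^2\mathcal D^2+C\varepsilon\mathcal DI.$$
By (2.4), $\int_0^\infty I^2\lesssim\varepsilon^4$. Take $\Phi_i=2\Psi_i+C'\int_t^\infty(\mathcal D^2+I^2)$ with $C'$ large. ∎

Let $W_i=1+\Phi_i/\varepsilon=1+O(\varepsilon)$. By (3.2),
$$|\partial_xW_i|\lesssim p_i,\qquad\|a\|_\infty|\partial_xW_i|\lesssim p_i^2. \tag{3.4}$$
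For $b$ with values in the range of $\Pi_i$, set $\mathcal G_i(b)=\|b_x\|^2+\varepsilon^{-1}\|p_ib\|^2$. Integration by parts gives
$$\frac d{dt}\int W_i|b|^2+4\nu\,\mathcal G_i(b)\le2\int W_i\,b\cdot(\mathsf T_i-M_i\partial_x^2)b, \tag{3.5}$$
where $\nu>0$ depends only on the system. The cross term containing $\partial_xW_i$ is $O(\varepsilon^{1/2}\mathcal G_i)$ and has been absorbed. We estimate right-hand sides by
$$\Big|\int W_i\,b\cdot g_x\Big|\lesssim\mathcal G_i(b)^{1/2}\|g\|,\qquad\int p_i|b||g|\le\varepsilon^{1/2}\mathcal G_i(b)^{1/2}\|g\|. \tag{3.6}$$

## 4. Global comparison with Burgers equations

Using (3.1), define $U$ by
$$U_x=a,\qquad U_t=-f(a)+\bar Ma_x+k_x+r,\qquad U(0,0)=0.$$
If $c_i=0$, let $Y_i=x-\lambda_it$. If $c_i>0$, write
$$\mathcal N_i=\alpha\,a_i+O(|a_i^\perp|^2+|a_i|^3),\qquad\alpha=\sum_{j\ne i}\alpha_j\cdot a_j,$$
with constant vectors $\alpha_j$, and let
$$Y_i=x-\lambda_it+\sum_{j\ne i}\frac{\alpha_j\cdot U_j}{\lambda_j-\lambda_i}.$$
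This coordinate removes the transport by the other families:
$$\partial_xY_i=1+O(|a_i^\perp|),\qquad\partial_x^2Y_i=O(\gamma),\qquad\mathsf T_iY_i=-\alpha+O(|a|^2+\gamma). \tag{4.1}$$

Let $V_i(t,y)$ solve
$$\partial_tV_i+\tfrac{c_i}2(\partial_yV_i)^2=M_i\partial_y^2V_i,\qquad V_i(0,Y_i(0,x))=U_i(0,x).$$
Then $q_i=\partial_yV_i$ solves a heat equation or a viscous Burgers equation, with smooth data and $\|q_i(0)\|_{H^1}\lesssim\varepsilon$. The usual energy estimates give
$$\sup_t\|q_i\|_{H^1}^2+\int_0^\infty\|\partial_yq_i\|_{H^1}^2dt\lesssim\varepsilon^2. \tag{4.2}$$
If $c_i>0$, we also have
$$\partial_yq_i\le\frac1{c_it},\qquad\int_0^\infty\|q_i\|_\infty^3\,dt\lesssim\varepsilon^2. \tag{4.3}$$
The first bound is Oleinik's inequality. For the second, suppose that $\|q_i(t)\|_\infty>2\theta$. Oleinik's inequality and the decrease of convex entropies give
$$\tfrac12c_it\theta^2\le\int(|q_i(t)|-\theta)_+\le\int(|q_i(0)|-\theta)_+.$$
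Hence $\theta^2\,|\{t:\|q_i(t)\|_\infty>2\theta\}|\lesssim\int(|q_i(0)|-\theta)_+$. Integrating over $\theta>0$ proves the claim.

**Proposition 8.** *Let $d_i=U_i-V_i(t,Y_i)$. If $c_i>0$, then $\sup_{t,x}|d_i|\lesssim\varepsilon$. Moreover, uniformly in $T$,*
$$\varepsilon^2+\int_0^T\|z\|^2dt\approx\varepsilon^2+\sum_i\int_0^T\|q_i\|^2dt. \tag{4.4}$$

*Proof.* We have $d_i(0)=0$, and $\partial_td_i\in L^2\cap L^\infty$ locally uniformly in time. This justifies the maximum principle and the energy estimates below.

Suppose first that $c_i>0$. Write $\mu=M_i$, drop the index from $d,Y,V,q$, and evaluate $q,q_y$ at $(t,Y)$. Let $\tilde V=V(t,Y)$ and
$$\mathcal P(g)=\mathsf T_ig-\mu g_{xx}+\tfrac{c_i}2g_x^2+\alpha g_x.$$
Then
$$\mathcal P(U_i)=\partial_xk_i+r_i+O(|a_i^\perp|^2+|a_i|^3),$$
$$\mathcal P(\tilde V)=(Y_x^2-1)\big(\tfrac{c_i}2q^2-\mu q_y\big)+q\,(\mathsf T_iY+\alpha Y_x-\mu Y_{xx}).$$
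Subtracting and using (4.1), we get
$$\mathsf T_id-\mu d_{xx}+\big(\tfrac{c_i}2(a_i+qY_x)+\alpha\big)d_x=\partial_xk_i+\mathcal R, \tag{4.5}$$
$$|\mathcal R|\lesssim|a_i^\perp|^2+|a_i|^3+(|a|+\gamma)\gamma+|a_i^\perp|(q^2+|q_y|)+|q|(|a|^2+\gamma). \tag{4.6}$$

*The uniform bound.* Since $|a_i|\le2|q|+|d_x|$, Young's inequality gives
$$|\mathcal R|\lesssim\varepsilon|d_x|+|a_i^\perp|^2+|q|^3+q_y^2+X^{3/2}.$$
The drift in (4.5) is $O(\varepsilon)$. By Lemma 7, for a large fixed $C_0$, the functions $\zeta=\pm d+C_0\Phi_i$ satisfy
$$\mathsf T_i\zeta-\mu\zeta_{xx}\le C\varepsilon|\zeta_x|+C\big(\Theta+X^{3/2}+\mathcal D^2+\|q\|_\infty^3+\|q_y\|_\infty^2\big).$$
The last bracket has time integral $O(\varepsilon)$, by (2.4), (2.9), (4.2) and (4.3). The maximum principle gives $|d|\lesssim\varepsilon$.

*The energy bound.* By (3.2), inequality (4.6) also implies
$$|\mathcal R|\lesssim p_i(|a|+\gamma+|q|+|q_y|).$$
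Apply (3.5)–(3.6) to $d$. By the uniform bound, the drift contributes at most $C\varepsilon(\|a\|+\|q\|)\|d_x\|$. Hence
$$\frac d{dt}\int W_i|d_i|^2+\nu\|\partial_xd_i\|^2\lesssim\varepsilon\big(\|a\|^2+\|q_i\|_{H^1}^2\big)+\mathcal D^2.$$
This also holds if $c_i=0$, because then $(\mathsf T_i-M_i\partial_x^2)d_i=\partial_xk_i+r_i-\mathcal N_i$. Integrating and summing,
$$\sum_i\int_0^T\|a_i-q_i(t,Y_i)\partial_xY_i\|^2\lesssim\varepsilon\int_0^T\Big(\|a\|^2+\sum_i\|q_i\|^2\Big)+\varepsilon^2.$$
Now $\partial_xY_i\approx1$, $\|z\|\approx\|Z\|$ and $\|Z-(a,0)\|\lesssim\mathcal D$. Absorbing the small terms gives (4.4). ∎

## 5. Decay in $L^2$

**Lemma 9.** *Let $q=q_i$, $q_0=q(0)$, $V_0=V_i(0)$ and $R=\sqrt T$. Then*
$$\Big(\int_0^T\|q\|^2dt\Big)^{1/2}\lesssim R\Big(\|P_{\le1/R}q_0\|+\sum_{N>1/R}(RN)^{-1/2}\|P_Nq_0\|\Big). \tag{5.1}$$
*If $0<s<1$, and either $c_i=0$ or $\|V_0\|_\infty\le K$, then*
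$$\|q(t)\|\le C(K)\,t^{-s/2}\|q_0\|_{\dot B^{-s}_{2,\infty}}. \tag{5.2}$$

*Proof.* For the heat equation both claims follow from Plancherel's theorem. So let $c_i>0$, $\mu=M_i$ and $\beta=c_i/(2\mu)$. By the Cole–Hopf transformation, $\phi=e^{-\beta V_i}$ solves $\phi_t=\mu\phi_{yy}$.

Let $\mathsf g$ be a standard Gaussian variable, and put
$$\xi_y=-\beta\big(V_0(y+\sqrt{2\mu T}\,\mathsf g)-\mathbb E\,V_0(y+\sqrt{2\mu T}\,\mathsf g)\big).$$
Duhamel's formula for $V_i$, integrated in $y$, gives
$$\frac{c_i}2\int_0^T\|q\|^2dt=\int\big(e^{\mu T\partial_y^2}V_0-V_i(T)\big)dy=\frac1\beta\int\log\mathbb E\,e^{\xi_y}\,dy.$$
Define
$$\Omega(y)=\sup_h\frac{|V_0(y+h)-V_0(y)|}{1+|h|/R}.$$
Then $\mathbb E\,\xi_y=0$ and $|\xi_y|\lesssim\Omega(y)(1+|\mathsf g|)$. It follows that $\log\mathbb E\,e^{\xi_y}\lesssim\Omega(y)^2$. To see this, use $e^\xi\le1+\xi+\xi^2e^{|\xi|}$ when $\Omega\le1$, and $\mathbb E\,e^{\theta|\mathsf g|}\le2e^{\theta^2/2}$ when $\Omega>1$.

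It remains to bound $\|\Omega\|$. The function $\Omega$ is sublinear in $q_0$. The contribution of $P_{\le1/R}q_0$ is at most $CR$ times its Hardy–Littlewood maximal function.

For $N>1/R$ put $g=\partial_y^{-1}P_Nq_0$. The fundamental theorem of calculus gives
$$\sup_h\frac{g(y+h)^2}{(1+|h|/R)^2}\lesssim\int\frac{(|gg'|+g^2/R)(y+h)}{(1+|h|/R)^2}\,dh.$$
The integral of the right side in $y$ is $\lesssim R\|g\|\|g'\|+\|g\|^2\lesssim RN^{-1}\|P_Nq_0\|^2$. Taking square roots and summing proves (5.1).

For (5.2), note that $\|\delta_h\phi(0)\|\le C(K)\|\delta_hV_0\|\le C(K)|h|^{1-s}\|q_0\|_{\dot B^{-s}_{2,\infty}}$. The derivative of the heat kernel has mean zero, so $\|\phi_y(t)\|\le C(K)t^{-s/2}\|q_0\|_{\dot B^{-s}_{2,\infty}}$. Finally, $q=-\phi_y/(\beta\phi)$ and $\phi\ge e^{-\beta K}$. ∎

We also need
$$\|q_i(0)\|_{\dot B^{-s}_{2,\infty}}\lesssim\|a(0)\|_{\dot B^{-s}_{2,\infty}}\lesssim E_s\qquad(0<s<1). \tag{5.3}$$
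The second inequality follows from the definition of $a$. For the first, use the real interpolation formula
$$\|g\|_{\dot B^{-s}_{2,\infty}}\approx\sup_{R>0}R^s\inf\{R^{-1}\|g_1\|+\|g_2\|:\ g=g_1'+g_2\}.$$
Let $\iota=Y_i(0,\cdot)^{-1}$, so that $\iota'\approx1$. If $a_i(0)=g_1'+g_2$, then $q_i(0)=(g_1\circ\iota)'+(g_2\circ\iota)\iota'$. This proves (5.3).

Since $\mathcal E$ is nonincreasing, (2.4) and (4.4) give
$$T\mathcal E(T)\lesssim\varepsilon^2+\sum_i\int_0^T\|q_i\|^2dt.$$
The bracket in (5.1) tends to zero as $R\to\infty$. If $0<s<1/2$, it is $O(E_sR^{-s})$. Hence
$$\mathcal E(t)\to0\ \text{ always},\qquad\mathcal E(t)\lesssim E_s^2(1+t)^{-s}\quad(0<s<1/2). \tag{5.4}$$

**Proof of Theorem 1(c).** If $s>1/2$, then $\sup_x|\int_0^xu_0|\lesssim\sum N^{-1/2}\|P_Nu_0\|\lesssim E_s$. In all cases, $\|V_i(0)\|_\infty\lesssim\sup_x|\int_0^xu_0|+\varepsilon$. So for $1/2\le s<1$, the hypotheses allow us to use (5.2), and we obtain $\mathsf m_s\le C(K)E_s^2$.

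For $s\ge1$, start from this bound with exponent $7/8$, noting that $E_{7/8}\lesssim E_s$. Lemma 5 raises the exponent to $\min(s,5/4)$. If $s>5/4$, a second application raises it to $s$. Lemma 4 concludes the proof. ∎

## 6. Smoothing in the supercritical range

When $s<1/2$, the Gronwall argument of Lemma 4 fails. We replace it with the following estimate.

**Proposition 10.** *Let $0<\ell<1$. If $\varepsilon$ is small depending on $\ell$, then $\|Z(T)\|_{\dot B^\ell_{2,\infty}}\lesssim\varepsilon T^{-\ell/2}$ for all $T>0$.*

The proof uses the $B^{1/3}_{3,\infty}$ regularity of Burgers solutions and the Kármán–Howarth–Monin identity. See [GP, GJO] for these in the scalar case.

*Proof.* **Step 1: third-order increments.** We claim that, if $c_i>0$,
$$\|\delta_ha_i\|_3^3\lesssim|h|\,(\varepsilon^2/t+\varepsilon\mathcal D^2). \tag{6.1}$$
Let $\tilde q=q_i(t,Y_i)$. By (4.3), $\tilde q_x\le C/t$. Since $|\delta_h\tilde q|^3\le4|\delta_h(\tilde q^3)|$ and $\int\tilde q^2\tilde q_x=0$,
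$$\|\delta_h\tilde q\|_3^3\le12|h|\int\tilde q^2|\tilde q_x|=24|h|\int\tilde q^2(\tilde q_x)_+\lesssim|h|\varepsilon^2/t.$$

Next, $a_i-\tilde q=\partial_xd_i+\tilde q(\partial_xY_i-1)$. Here $\|d_i\|_\infty\lesssim\varepsilon$, and the last term has $L^1$ norm $O(\varepsilon^2)$. So $\|P_N(a_i-\tilde q)\|_\infty\le C\varepsilon N$. Distinguishing whether $|P_Na_i|$ exceeds $2C\varepsilon N$, we find
$$|P_Na_i|^3\lesssim|P_N\tilde q|^3+\varepsilon N|P_Na_i|^2.$$
Thus $N\|P_Na_i\|_3^3\lesssim\varepsilon^2/t+\varepsilon\mathcal D^2$. Summing $\min(1,N|h|)\|P_Na_i\|_3$ over $N$ gives (6.1).

**Step 2: energy of increments.** Let $b=\delta_ha$, and write $g^+=g(\cdot+h)$. For $R>0$ set
$$\langle g\rangle=\iint g\,\frac{e^{-|h|/R}}{2R}\,dx\,dh,\qquad\mathsf E=\sum_i\langle W_i|b_i|^2\rangle,\qquad\mathsf G=\langle|b_x|^2\rangle+\frac1\varepsilon\sum_i\langle p_i^2|b_i|^2\rangle.$$
The substitution $(x,h)\mapsto(x+h,-h)$ shows that $\langle(p_i^+)^2|b_i|^2\rangle=\langle p_i^2|b_i|^2\rangle$.

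Apply (3.5) to
$$(\mathsf T_i-M_i\partial_x^2)b_i=\partial_x\delta_h\big(\partial_xk_i+r_i-\mathcal N_i-\tfrac{c_i}2a_i^2\big),$$
average in $h$, and sum in $i$. We estimate the contributions using (3.6).

* The terms with $k$ and $r$ contribute $O(\mathsf G^{1/2}(\|k_x\|+\varepsilon\mathcal D))$.
* The increment of a type 1 term is $O(p_j^+|b_j|+p_l|b_l|)$. The increment of the type 3 term is $O(\varepsilon\mathcal D|b|)$. Both contribute $O(\varepsilon^{1/2}\mathsf G)$.
* For a type 2 term $g$ we have $|\partial_x\delta_hg|\lesssim p_i|a_x|+p_i^+|a_x^+|$. It contributes $O(\varepsilon^{1/2}\mathsf G^{1/2}\mathcal D)$.
* For the Burgers term, use the identity
$$b_i\,\partial_x\delta_h(a_i^2)=\partial_x\big(a_ib_i^2+\tfrac13b_i^3\big)+\tfrac13\partial_h(b_i^3).$$
Integrate by parts in $x$ and $h$. By (3.4) and (6.1), the contribution is
$$O\big(\varepsilon\mathsf G+R^{-1}\langle|b_i|^3\rangle\big)=O(\varepsilon\mathsf G+\varepsilon^2/t+\varepsilon\mathcal D^2).$$

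Therefore, at fixed $R$ and with constants independent of $R$,
$$\partial_t\mathsf E+2\nu\langle|b_x|^2\rangle\lesssim\varepsilon\mathcal D^2+\|k_x\|^2+\varepsilon^2/t. \tag{6.2}$$

**Step 3: a shrinking scale.** With $y=R^2\xi^2$, Plancherel's theorem gives $\langle|b|^2\rangle=\int\frac{2y}{1+y}|\hat a|^2d\xi$. Since $(1+y)^{-2}+2y(1+y)^{-1}\ge1$,
$$\partial_{R^2}\langle|b|^2\rangle+2\langle|b_x|^2\rangle\ge2\|a_x\|^2,\qquad\mathsf E\le2(1+C\varepsilon)R^2\|a_x\|^2. \tag{6.3}$$
Also $\partial_{R^2}(\mathsf E-\langle|b|^2\rangle)=O(\varepsilon\mathcal D^2)$, because $W_i=1+O(\varepsilon)$ and $\|b\|\le|h|\|a_x\|$.

Now let $R(t)^2=R_0^2+\nu(T-t)$. By (6.2), (6.3) and (3.3),
$$\frac{d\mathsf E}{dt}+2\nu\|a_x\|^2\le C(\varepsilon+\kappa^2)\mathcal D^2+C_\kappa H_\kappa^2+C\varepsilon^2/t.$$
For small $\kappa$, (3.3), (2.1) and (2.7) give
$$\mathcal D^2\le C(\|a_x\|^2+\|w\|^2)+C_\kappa H_\kappa^2, \tag{6.4}$$
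$$(\|w\|^2)'+c\|w\|^2\le C\|a_x\|^2+C\kappa^2\mathcal D^2+C_\kappa H_\kappa^2,$$
$$(H_\kappa^2)'+c\kappa^2H_\kappa^2\le C\varepsilon\mathcal D^2.$$

Put $\mathsf F=\mathsf E+\kappa\|w\|^2+C_\kappa'H_\kappa^2$. Choose first $\kappa$ small, then $C_\kappa'$ large, and then $\varepsilon$ small. We obtain
$$\mathsf F'+(2\nu-C\kappa)\|a_x\|^2+c\kappa\|w\|^2+c\kappa^2C_\kappa'H_\kappa^2\le C\varepsilon^2/t.$$
Since $\ell<1$, we may require $2\nu-C\kappa\ge2\ell\nu(1+C\varepsilon)$. By (6.3), there is then $R_*=R_*(\kappa)\ge1$ such that, for $R_0\ge R_*$,
$$\mathsf F'+\ell\nu R^{-2}\mathsf F\le C\varepsilon^2/t,\qquad\text{that is,}\qquad(R^{-2\ell}\mathsf F)'\le C\varepsilon^2R^{-2\ell}/t.$$
Integrate over $[T/2,T]$, using $\mathsf F\lesssim\varepsilon^2$ and $R^2\ge\nu(T-t)$. This gives
$$\mathsf F(T)\lesssim\varepsilon^2R_0^{2\ell}T^{-\ell}.$$

Taking $R_0=1/N$ yields $N^\ell\|P_Na(T)\|\lesssim\varepsilon T^{-\ell/2}$ for $N\le1/R_*$. For $R_0=R_*$ we have $\|a_x\|^2\lesssim\mathsf E+H_\kappa^2$ at time $T$, so (6.4) yields $\mathcal D(T)\lesssim\varepsilon T^{-\ell/2}$. The proposition follows, because $\|Z_N\|\lesssim\min(\|P_Na\|+\mathcal D,\ \mathcal D/N)$. ∎

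**Proof of Theorem 1(a),(b).** Apply Proposition 10, with an exponent in $(\ell_0,1)$, to the solution restarted at time $t/2$. Interpolation with (2.4) gives
$$[z(t)]_\ell\lesssim\varepsilon_{t/2}\,t^{-\ell/2}\qquad(0\le\ell\le\ell_0).$$
By (5.4) and Lemma 4, $\varepsilon_t\to0$ in general, and $\varepsilon_t\lesssim E_s(1+t)^{-s/2}$ in case (b). For $t\le1$ use $[z]_\ell\lesssim\varepsilon$. ∎

## 7. Proof of Theorem 3

### Part (b)

We use $1/x$ tails; for their effect on the scalar Burgers equation, see [D]. Choose $i$ with $c_i>0$, let $e_i$ be the corresponding unit eigenvector, and let $\mu,\beta,\phi$ be as in Lemma 9. Take
$$u_0=\frac3\beta\,\frac{x}{R^2+x^2}\,e_i,\qquad v_0=0.$$
Then $\varepsilon\to0$ as $R\to\infty$. Also $E_{1/2}<\infty$, because $\hat u_0$ is bounded.

Fix a large $R$. Then $V_i(0,y)=3\beta^{-1}\log(1+|y|)+O(1)$, so $\phi(0,y)\approx(1+|y|)^{-3}$. For large $t$ and $y_t=4\sqrt{\mu t\log t}$,
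$$\phi(t,0)\gtrsim t^{-1/2},\qquad\phi(t,y_t)\lesssim y_t^{-3}+t^{-1/2}e^{-y_t^2/(16\mu t)}\lesssim t^{-3/2}.$$
Hence $\int_0^{y_t}q_i\,dy\gtrsim\log t$. By Cauchy–Schwarz, $\|q_i(t)\|^2\gtrsim t^{-1/2}(\log t)^{3/2}$. By (4.4), $\int_0^T\|z\|^2\gtrsim T^{1/2}(\log T)^{3/2}$ for large $T$, which proves (b). ∎

### Part (a)

The notation below is independent of §§2–6. Let $u=(\psi,p)\in\mathbb C\times\mathbb R$, and consider
$$u_t+(f(u)+v)_x=0,\qquad v_t+u_x=-v,\qquad f(u)=\big(p\psi,\tfrac12|\psi|^2\big). \tag{7.1}$$
Since $f=\nabla(p|\psi|^2/2)$, condition (E) holds with $\eta=|z|^2/2$. Condition (SK) holds because $DF(0)(u,v)=(v,u)$.

The idea is that an oscillating $\psi$ dissipates quickly but leaves behind a long-lived, low-frequency $p$. Fix $s\in(0,1/2)$.

**Step 1: a periodic viscous solution.** For a large integer $n$, let $\nu=n^{-2}$ and $b=n^{-s/3}$. On $\mathbb T=\mathbb R/2\pi\mathbb Z$, solve
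$$U_t+f(U)_x=\nu U_{xx},\qquad U=(\psi,p),\qquad U(0)=\big(b^{3/2}(2+\cos x)e^{inx},\,0\big).$$
The energy identity gives $\sup_t\|U\|^2+\nu\int_0^\infty\|U_x\|^2\lesssim1$. Together with $(\|U_x\|^2)'\lesssim\nu^{-1}\|U\|_\infty^2\|U_x\|^2$, this shows that $U$ is global and smooth. We claim that, for large $n$,
$$\|U(n^2)\|_{L^2(\mathbb T)}\ge cb^3. \tag{7.2}$$

Seek $\psi=b^{3/2}\exp(-t+\rho+in(x+b\theta))$ and $p=b^2\omega$, with $\rho,\theta,\omega$ real and periodic. The equations become
$$\begin{aligned}\rho_t-\nu\rho_{xx}&=-2b\theta_x-b^2(\theta_x^2+\omega_x+\omega\rho_x)+\nu\rho_x^2,\\ \theta_t-\nu\theta_{xx}&=(2\nu b^{-1}\rho_x-b\omega)(1+b\theta_x),\\ \omega_t-\nu\omega_{xx}&=-b\,e^{-2t+2\rho}\rho_x.\end{aligned}$$
The unknown $Y=(\rho,\theta,\omega)$ has data $(\log(2+\cos x),0,0)$. Since $\nu\le b^2$, the right side equals $b\mathcal F$, where $\mathcal F$ is a polynomial in $Y,Y_x,e^{2\rho}$ with uniformly bounded coefficients.

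We use the usual Cauchy–Kovalevskaya argument, with the norms
$$|Y|_\sigma=\sum_j(1+|j|)e^{\sigma|j|}|\hat Y(j)|.$$
The Fourier coefficients of the data are $O((2-\sqrt3)^{|j|})$, so $|Y(0)|_1<\infty$. The norm $\sum e^{\sigma|j|}|\hat g(j)|$ is submultiplicative. By the chain rule, $|\mathcal F|_\sigma\le C_1(1+|Y_x|_\sigma)$ as long as $0\le\sigma\le1$ and $|Y|_\sigma\le|Y(0)|_1+1$.

With $\sigma(t)=1-C_1bt$ we therefore have $\frac d{dt}|Y|_{\sigma(t)}\le C_1b$. Apply this to Fourier–Galerkin approximations and pass to the limit. We obtain a solution on $[0,t_1]$, where $t_1=1/(2C_1b)$, with $|Y|_{1/2}\le C$ uniformly in $n$. By uniqueness it represents $U$. In particular $|\rho_t|\lesssim b$, so
$$|\psi|^2=b^3e^{-2t}\big((2+\cos x)^2+O(bt)\big)\qquad(0\le t\le t_1).$$

For later times, Kato's inequality $|\psi|_t+(p|\psi|)_x\le\nu|\psi|_{xx}$ gives $\|\psi(t)\|_1\lesssim e^{-t_1}$. The energy bound gives $\int_0^{n^2}\|\psi\|_\infty dt\lesssim n^2$. Hence
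$$\int_{t_1}^{n^2}\|\psi\|^2dt\lesssim n^2e^{-t_1}=o(b^3).$$
Testing the equation for $p$ against $\sin x$ now yields
$$\int_{\mathbb T}p(n^2)\sin x\,dx=\frac1{2e}\int_0^{n^2}e^{\nu t}\int_{\mathbb T}|\psi|^2\cos x\,dx\,dt=\Big(\frac\pi e+o(1)\Big)b^3.$$
This proves (7.2).

**Step 2: localization.** Fix $n$ and put $\alpha=n^2b^{3/2}$. Let $\chi_R$ equal $1$ on $[-R,R]$, vanish outside $[-R-1,R+1]$, and have derivatives bounded uniformly in $R$. Set
$$\bar U(t,x)=\chi_R(x)\,n^2U(n^2t,x),\qquad0\le t\le1.$$
The residual $\bar U_t+f(\bar U)_x-\bar U_{xx}$ is supported in two unit intervals, so it is $O_n(1)$ in $L^2$.

We have $n^2U(0)=\Psi'$ with $\Psi$ periodic and $|\Psi|\lesssim\alpha/n$. Write $\bar U(0)=(\chi_R\Psi)'-\chi_R'\Psi$. Use interpolation for the first term and $L^1\cap L^2\subset\dot H^{-s}$ for the second. Together with (7.2), this gives, for large $R$,
$$\|\bar U(0)\|_{\dot H^{-s}}\le C\alpha n^{-s}R^{1/2},\qquad\|\bar U(1)\|\ge c\,\alpha n^{-s/2}R^{1/2}, \tag{7.3}$$
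with $c,C$ independent of $n$.

**Step 3: passage to (7.1).** Given a small $\delta>0$, define $\lambda$ by
$$\lambda^{1/2-s}\alpha n^{-s}R^{1/2}=\delta.$$
Because $s<1/2$, we have $\lambda\to0$ as $R\to\infty$. Take
$$z_0(x)=\big(\lambda\bar U(0,\lambda x),\,-\lambda^2\bar U_x(0,\lambda x)\big).$$
Then $\|z_0\|_{H^2}=O_n(\lambda^s)$, $\|v_0\|_{\dot H^{-s}}=O_n(\lambda)$ and $\|u_0\|_{\dot H^{-s}}\le C\delta$. Thus $E_s\le C\delta$ for large $R$.

Write the solution as $(\lambda u^\lambda,\lambda^2v^\lambda)(\lambda^2t,\lambda x)$, and put $\tilde u=u^\lambda-\bar U$ and $\tilde v=v^\lambda+\bar U_x$. These vanish at $t=0$ and satisfy
$$\tilde u_t+\big(Df(\bar U)\tilde u+f(\tilde u)+\tilde v\big)_x=-\big(\bar U_t+f(\bar U)_x-\bar U_{xx}\big),$$
$$\lambda^2\tilde v_t+\tilde u_x+\tilde v=\lambda^2\bar U_{xt}.$$
The matrix $Df$ is symmetric, and $\int\tilde u\cdot f(\tilde u)_x=0$. Hence
$$\frac d{dt}\big(\|\tilde u\|^2+\lambda^2\|\tilde v\|^2\big)\le C_n\big(\|\tilde u\|^2+1+\lambda^4R\big).$$
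Since $\lambda^4R\to0$, we get $\|\tilde u(1)\|=O_n(1)$. At time $T=\lambda^{-2}$, for large $R$, (7.3) gives
$$T^{s/2}\|u(T)\|=\lambda^{1/2-s}\|u^\lambda(1)\|\ge\tfrac c2\,\delta\,n^{s/2}.$$

**Step 4: a single solution.** Apply Step 3 with $2^{-j}\delta$ in place of $\delta$, choosing first $n$ and then $R$ large. This gives compactly supported data $z_0^j$ with $E_s\le C2^{-j}\delta$, and times $T_j\ge j$ with $T_j^{s/2}\|z^j(T_j)\|\ge j$.

Translate these data so that the supports of $z_0^j$ and $z_0^l$ are more than $4(T_j+T_l)$ apart for $j\ne l$. Let $z_0=\sum_jz_0^j$. Then $E_s\le C\delta$.

Small solutions of (7.1) propagate with speed at most $2$. So $z(T_j)$ agrees with $z^j(T_j)$ on the support of the latter, and $T_j^{s/2}\|z(T_j)\|\ge j$ for every $j$. ∎

## References

[A] S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, *Invent. Math.* 145 (2001).

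[B] J.-M. Bony, Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann en dimension 1 d'espace, *Journées Équations aux dérivées partielles* (1987).

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[BHN] S. Bianchini, B. Hanouzet, R. Natalini, Asymptotic behavior of smooth solutions for partially dissipative hyperbolic systems with a convex entropy, *Comm. Pure Appl. Math.* 60 (2007).

[CD] T. Crin-Barat, R. Danchin, Partially dissipative one-dimensional hyperbolic systems in the critical regularity setting, and applications, arXiv:2101.05491.

[D] D. B. Dix, Large-time behaviour of solutions of Burgers' equation, *Proc. Roy. Soc. Edinburgh A* 132 (2002).

[GJO] M. Goldman, M. Josien, F. Otto, New bounds for the inhomogeneous Burgers and the Kuramoto–Sivashinsky equations, *Comm. Partial Differential Equations* 40 (2015).

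[GP] F. Golse, B. Perthame, Optimal regularizing effect for scalar conservation laws, *Rev. Mat. Iberoam.* 29 (2013).

[KY1] S. Kawashima, W.-A. Yong, Dissipative structure and entropy for hyperbolic systems of balance laws, *Arch. Ration. Mech. Anal.* 174 (2004).

[KY2] S. Kawashima, W.-A. Yong, Decay estimates for hyperbolic balance laws, *Z. Anal. Anwend.* 28 (2009).

[LL] J. Li, Z. Liu, Stability and optimal decay of viscous contact waves under large perturbations, arXiv:2611.11528.

[S] M. E. Schonbek, $L^2$ decay for weak solutions of the Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 88 (1985).

[SK] Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, *Hokkaido Math. J.* 14 (1985).

[SXZ] L.-Y. Shou, J. Xu, P. Zhang, Sharp decay characterization for partially dissipative hyperbolic systems of balance laws, arXiv:2507.11450.

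[XK] J. Xu, S. Kawashima, Frequency-localization Duhamel principle and its application to the optimal decay of dissipative systems, arXiv:1410.4914, version of October 2014.

[XK1] J. Xu, S. Kawashima, Global classical solutions for partially dissipative hyperbolic system of balance laws, *Arch. Ration. Mech. Anal.* 211 (2014).
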